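\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\Teich}{Teich}

\begin{document}

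\title[Closed surfaces and non-Kleinian correspondences]{Closed surfaces, non-Kleinian correspondences, and combination theorems for cocompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed Riemann surface of genus at least two is uniformized by an algebraic correspondence that does not come from a Kleinian group: its Fuchsian group acts on a component of the regular set by algebraic functions of unbounded degree. Any two closed surfaces of the same genus can be uniformized simultaneously in this way. The construction amalgamates two Kleinian groups along a power map. We then combine finitely many cocompact Fuchsian groups and polynomials with connected Julia sets in a correspondence generated by an involution and a meromorphic function on a compact Riemann surface. If the groups have genus zero, this surface is connected, however many generators the groups require. The resulting families embed the Teichm\"uller spaces of the groups into Hurwitz spaces.
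\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_sec}

Fatou proposed that Kleinian groups and rational maps should be parts of one theory, that of discontinuous groups of algebraic substitutions \cite{Fat29}. The modern setting for this proposal is that of algebraic correspondences. A \emph{correspondence} on a compact Riemann surface $X$ is an algebraic curve $F\subset X\times X$, none of whose components lies in a fiber of either projection. Its \emph{grand orbits} are the classes of the equivalence relation generated by $F$. Its \emph{regular set} consists of the points having a neighborhood that meets each grand orbit in a finite set.

Starting with Bullett and Penrose \cite{BP94}, many correspondences have been found that act as a Fuchsian lattice on a simply connected domain without being Kleinian groups (see \cite{BL20,MM25,MM24,LLM24,BLR26,LMM26a}). Mukherjee and Viswanathan \cite{MV25} combined several such lattices with several Blaschke products on a hyperelliptic surface. In all these works the lattices have a cusp and genus zero. Luo, Mj and Mukherjee \cite{LMM26b} recently mated most cocompact lattices with polynomials, but their correspondences are transcendental, and they proved that this is unavoidable for their notion of mating. This leaves open whether closed surfaces have any place in Fatou's algebraic theory outside of Kleinian groups.

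\medskip
\noindent We show that they do.
\begin{itemize}[leftmargin=8mm]
\item Every closed surface of genus at least two has infinitely many non-Kleinian algebraic uniformizations (Theorem~\ref{thmA}). To our knowledge, no such uniformization of a closed surface was known.
\item Cocompact groups combine with polynomials in correspondences of the algebraic form studied in \cite{MV25}. For groups of genus zero, the underlying surface is connected (Theorems~\ref{thmB} and~\ref{thmC}).
\end{itemize}

\subsection{Uniformization beyond Kleinian groups}
We say that $F$ \emph{uniformizes} a Fuchsian group $G$ on a domain $\Omega$ if there is a conformal isomorphism $\psi:\D\to\Omega$ such that
\begin{equation}\label{unif_eq}
\psi(x)\text{ and }\psi(y)\text{ lie in the same grand orbit}\iff y\in Gx.
\end{equation}
Here the grand orbits are those of $F$ on the whole surface. If $\Omega\subset\hC$, then each $\psi g\psi^{-1}$, $g\in G$, is a branch of an algebraic function (Lemma~\ref{unif_lem}). We write $\deg_\psi(g)$ for the number of branches of that function.

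Suppose that an algebraic change of variable of bi-degree $m:m'$, possibly multi-valued, turns the maps $\psi g\psi^{-1}$ into M\"obius maps. Then $\deg_\psi\leq mm'$ on $G$. Thus an action of unbounded degree is not obtained from a Kleinian group by passing to finite covers or quotients of the sphere.

A cocompact group $G$ \emph{splits} if $\D/G$ contains a separating simple closed geodesic avoiding the cone points. All closed surface groups of genus at least two split, and so do all genus zero groups with at least six cone points.

\begin{thmx}\label{thmA}
Let $G,G'$ be cocompact Fuchsian groups of the same signature that split, and let $k\geq2$. There are finitely generated Kleinian groups $\Gamma_1,\Gamma_2$ such that the correspondence $F$ on $\hC$ formed by the curves
\begin{equation}\label{exotic_eq}
z'=g_1(z)\qquad\text{and}\qquad (z')^k=g_2(z^k),
\end{equation}
where $g_i$ runs over a finite generating set of $\Gamma_i$, has the following properties.
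\begin{enumerate}[leftmargin=8mm]
\item $F$ uniformizes $G$ and $G'$ on two components $\Omega=\psi(\D)$ and $\Omega'$ of its regular set.
\item The regular set is dense, and its quotient by $F$ is $\D/G\sqcup\D/G'$.
\item There is an element $h\in G$ with $\deg_\psi(h^n)=k^n$ for all $n\geq1$.
\end{enumerate}
\end{thmx}

For $k=1$, Equation~\eqref{exotic_eq} would describe a group of M\"obius maps, and the statement would be Bers' simultaneous uniformization theorem \cite{Ber60}.

\subsection{Dynamical unification of cocompact groups and polynomials}
By a \emph{triple} $(\Sigma,\eta,\cR)$ we mean a possibly disconnected compact Riemann surface $\Sigma$, a holomorphic involution $\eta$ of $\Sigma$, and a meromorphic map $\cR:\Sigma\to\hC$ of degree at least three. As in \cite{MV25}, it defines a correspondence $\fC$ on $\Sigma$ of equal bi-degree, namely the closure of
\begin{equation}\label{corr_eq}
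\{(z,w):\ \cR(w)=\cR(\eta(z)),\ w\neq\eta(z)\}.
\end{equation}

\begin{thmx}\label{thmB}
Let $G_1,\dots,G_l$, $l\geq1$, be cocompact Fuchsian groups, and let $P_1,\dots,P_r$ be polynomials of degree at least two with connected Julia sets. There exist a triple $(\Sigma,\eta,\cR)$, domains $\cT_i\subset\Sigma$, and compact sets $\cK_j\subset\Sigma$, no two of which meet a common grand orbit, such that the following hold.
\begin{enumerate}[leftmargin=8mm]
\item $\cT_i$ is a component of the regular set, and $\fC$ uniformizes $G_i$ on it.
\item $\fC$ has a forward branch that is polynomial-like, has filled Julia set $\cK_j$, and is hybrid equivalent to $P_j$. On $\cK_j$, this branch has the same grand orbits as $\fC$.
\item $\cR$ is injective on $\cT_i$. If $G_i$ splits, then its action on $\cR(\cT_i)$ has unbounded degree.
\item If all the orbifolds $\D/G_i$ have genus zero, then $\Sigma$ is connected.
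\end{enumerate}
\end{thmx}

Every hyperbolic Blaschke product is conformally conjugate to a polynomial on its bounded Fatou component. Hence Theorem~\ref{thmB} also covers the maps considered in \cite{MV25}.

\subsection{Teichm\"uller spaces in Hurwitz spaces}
Consider triples with finitely many ordered marked points on $\Sigma$, up to isomorphisms of $\Sigma$ respecting $\eta$ and the marking, and up to post-composition of $\cR$ with M\"obius maps. We call the space of those of a fixed topological type a \emph{Hurwitz space}.

\begin{thmx}\label{thmC}
In the setting of Theorem~\ref{thmB}, there is a continuous injection from $\Teich(G_1)\times\cdots\times\Teich(G_l)$ into a Hurwitz space, sending $(G_1',\dots,G_l')$ to a triple that satisfies the conclusions of Theorem~\ref{thmB} for these groups and the given polynomials.
\end{thmx}

\subsection{Outline of the proofs}
\subsubsection*{Sketch of Theorem~\ref{thmA}}
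Cut the surface along a separating curve. Give the two halves hyperbolic structures whose boundary lengths are $\ell$ and $k\ell$. They cannot be glued by a M\"obius map. However, $z\mapsto z^k$ semi-conjugates $z\mapsto e^\ell z$ to $w\mapsto e^{k\ell}w$, so they can be glued by an algebraic one. The price is that the unwanted branches of the $k$-th root become part of the dynamics. For small $\ell$, a ping-pong argument shows that these branches create no new identifications. Quasiconformal deformation then gives all complex structures.

\subsubsection*{Sketch of Theorem~\ref{thmB}}
Items (1) and (2) alone follow easily from Klein combination if $\Sigma$ may have many components. The difficulty is in (4): a connected $\Sigma$ provides a single irreducible curve on the sphere, from which arbitrarily many group generators must be recovered.

A genus zero group is generated by elliptic elements, so its orbit relation is generated by the fibers of finitely many rational maps $q$. We post-compose $q$ with a cubic map $c$ that is injective off a tiny disk, and consider the irreducible curve $E$ of pairs identified by $c\circ q$ but not by $q$. If $S$ is the irreducible curve built so far, then $E\circ S\circ E$ is again irreducible. Moreover, its grand orbits recover both $S$ and the fibers of $q$. We absorb the generators one at a time in this way.

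\subsection{Features and limitations}
\subsubsection*{Relation to matings}
Theorem~\ref{thmB} is a combination theorem: the groups and the polynomials appear on separate invariant pieces of one correspondence. It is not a mating along a common boundary, so it is compatible with the obstruction in \cite{LMM26b}. Likewise, the domain $\Omega$ of Theorem~\ref{thmA} is invariant only under suitable branches of $F$. Unlike in \cite{MV25}, we do not claim that $\Sigma$ is hyperelliptic. The regular set in Theorem~\ref{thmB} also contains auxiliary components, whose quotients are not prescribed.

\subsubsection*{Sources of the methods}
Lemma~\ref{klein_lem} is Klein's ping-pong argument, which Bullett adapted to covering correspondences in \cite{Bul00}. Section~\ref{power_sec} is modeled on Maskit's first combination theorem \cite[Chapter~VII]{Mas88}. Section~\ref{poly_sec} uses the boundary involutions of \cite{LLM24,MV25}, and a surgery in the spirit of \cite{BH00}. Section~\ref{connected_sec} is loosely analogous to the embedding of countable groups in two-generator groups \cite{HNN49}.

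\subsection{Questions}
We have not been able to remove the genus hypothesis from item (4) of Theorem~\ref{thmB}.
\begin{question}
Can a triple with connected $\Sigma$ uniformize a cocompact group of positive genus?
\end{question}
\begin{question}
Does every uniformization of a cocompact group with unbounded degree arise from gluings along power maps? In particular, can a cocompact triangle group have one?
\end{question}

\section{Preliminaries}\label{prelim_sec}

Holomorphic maps on compact surfaces are assumed to be non-constant on each component. We write $\CV(f)$ for the set of critical values of $f$. For an equivalence relation, $[Z]$ denotes the \emph{saturation} of $Z$, that is, the union of the classes meeting $Z$. The relation is \emph{injective} on a set if distinct points of the set are inequivalent.

The projections of a correspondence are open maps. Hence the saturation of an open set is open, and the closure of a saturated set is saturated.

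\subsection{Shadows of triples}
The \emph{shadow} of a triple $(\Sigma,\eta,\cR)$ is the symmetric correspondence
$$
S:=\{(\cR(z),\cR(\eta(z))):z\in\Sigma\}\subset\hC\times\hC.
$$

\begin{lem}\label{shadow_lem}
Two points of $\Sigma$ lie in the same grand orbit of $\fC$ if and only if their images under $\cR$ lie in the same grand orbit of $S$.
\end{lem}
\begin{proof}
Let $w,w'$ lie in a generic fiber of $\cR$. This fiber contains a point $v\neq w,w'$, and both $(\eta(v),w)$ and $(\eta(v),w')$ belong to $\fC$. The set of pairs with a common predecessor under $\fC$ is compact, so it contains all pairs with $\cR(w)=\cR(w')$. Thus fibers of $\cR$ lie in grand orbits. Every $z$ has a successor in the fiber through $\eta(z)$, so $z$ and $\eta(z)$ are equivalent. Hence the orbit relation of $\fC$ is generated by $\eta$ and the fibers of $\cR$, which is the assertion.
\end{proof}

A \emph{polynomial-like branch} of a triple is a polynomial-like map $f:U'\to U$ in $\hC$ (see \cite{DH85}), with connected Julia set, of the form $f=\cR\circ\eta\circ\sigma$. Here $\sigma:U'\to\Sigma$ is a holomorphic section of $\cR$. We freely replace $f$ by a restriction $f^{-n-1}(U)\to f^{-n}(U)$.

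For such $f$, the polynomial-like map $\sigma f\sigma^{-1}$ is a forward branch of $\fC$. Indeed, $\cR(\sigma f(x))=\cR(\eta\sigma(x))$, and the maps $\sigma f$ and $\eta\sigma$ differ because only the second is injective.

\subsection{Klein combination}
\begin{lem}\label{klein_lem}
Let $\sim_1,\sim_2$ be equivalence relations on a set $Y=\Delta_1\cup\Delta_2$, with $\sim_i$ injective on $\Delta_i$. Let $\sim$ be the relation they generate. Suppose that $x\notin[Y\setminus\Delta_2]_1$ and $y\sim x$. Then
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item $y\sim_1x$ or $y\in[Y\setminus\Delta_2]_1$, and
\item $y\in[\Delta_2]_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a chain $x\sim_1x_0\sim_2x_1\sim_1x_2\sim_2\cdots$ ending at $x_n=y$, with $x_i\neq x_{i+1}$. By hypothesis, $x_0\in\Delta_2$. Injectivity gives $x_1\notin\Delta_2$, so $x_1\in\Delta_1$. Then $x_2\notin\Delta_1$, so $x_2\in\Delta_2$, and so on. Thus $x_i\in\Delta_2$ exactly when $i$ is even. Both claims follow.
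\end{proof}

\begin{definition}
A \emph{block} $(F,Z,\Delta)$ consists of a correspondence $F$ on $\hC$, a set $Z$, and a non-empty open set $\Delta$ that is disjoint from $[Z]$ and on which the orbit relation is injective.
\end{definition}

\begin{cor}\label{block_cor}
Let $(F_i,Z_i,\Delta_i)$, $i=1,2$, be blocks. After a M\"obius conjugation of the second, there is a block $(F_1\cup F_2,Z_1\cup Z_2,\Delta)$ with the following properties: its orbit relation agrees with that of $F_i$ on $Z_i$, no grand orbit meets both $Z_1$ and $Z_2$, and $Z_2\subset\Delta_1$.
\end{cor}
\begin{proof}
Choose round disks $D_i\Subset\Delta_i$, and conjugate so that $D_2=\hC\setminus\overline{D_1}$. Then $Z_2\subset D_1$. Apply Lemma~\ref{klein_lem} to $\hC=\overline{D_1}\cup\overline{D_2}$. The new relation agrees with that of $F_1$ outside $[D_1]_1$. The class of a point outside $[D_1]_1$ lies in $[\overline{D_2}]_2$, and hence misses $Z_2$. This applies to the points of $Z_1$ and of $\Delta:=\Delta_1\setminus\overline{D_1}$. The assertion about $Z_2$ is symmetric.
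\end{proof}

\subsection{Fiber products}
The following fact is classical.
\begin{lem}\label{fiber_lem}
Let $f:C\to\hC$ and $g:C'\to\hC$ be meromorphic functions on connected compact surfaces, with $\CV(f)\cap\CV(g)=\emptyset$. Then $\{(x,x'):f(x)=g(x')\}$ is a connected Riemann surface. If $\pi$ is its projection to $C$, and $h$ is meromorphic on $C$, then
\begin{equation}\label{cv_eq}
\CV(h\circ\pi)\subset\CV(h)\cup h\big(f^{-1}(\CV(g))\big).
\end{equation}
\end{lem}
\begin{proof}
At each point, $f$ or $g$ is locally injective. This gives smoothness. Also, $\pi$ is locally injective wherever $g$ is, which gives \eqref{cv_eq}. Take a base point on a Jordan curve separating $\CV(f)$ from $\CV(g)$. The loops on the side of $\CV(f)$ generate the monodromy group of $f$, and act trivially on the fiber of $g$. The reverse holds on the other side. So the monodromy is transitive on the product of the two fibers.
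\end{proof}

\subsection{Uniformizing domains}
\begin{lem}\label{unif_lem}
Suppose that $F$ uniformizes a cocompact group $G$ on $\Omega=\psi(\D)\subset\hC$.
\begin{enumerate}[leftmargin=8mm]
\item The natural map $\Pi:[\Omega]\to\D/G$, whose fibers are the grand orbits, is holomorphic and nowhere locally constant.
\item $[\Omega]$ lies in the regular set, and $\Omega$ is a component of the regular set.
\item Each map $\psi g\psi^{-1}$, $g\in G$, is algebraic.
\end{enumerate}
\end{lem}
\begin{proof}
The orbit relation is a countable union of algebraic curves, none of which lies in a fiber.

1) Let $x\in[\Omega]$. One of these curves has a local branch $t\mapsto(u(t),v(t))$ with $u(0)=x$ and $v(0)\in\Omega$. The maps $u,v$ are non-constant and $\Pi\circ u=\Pi\circ v$, which proves the claim.

2) The first assertion follows from (1). Let $z_n\in\Omega$ tend to $\xi\in\partial\Omega$. By cocompactness, $z_n$ is at bounded hyperbolic distance from a point of $\psi(G\cdot0)$. By Koebe's theorem, these points also tend to $\xi$. So $\xi$ is not regular.

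3) One of the countably many curves contains uncountably many points of the graph of $\psi g\psi^{-1}$, and hence the whole graph.
\end{proof}

\section{Amalgamation along power maps}\label{power_sec}

In this section we prove Theorem~\ref{thmA}. We first construct one example with real symmetry, and then deform it. Set
$$
p(z):=z^k,\qquad B:=\{|\arg z|<\pi/2k\},\qquad A:=\hC\setminus B.
$$
The map $p$ carries $\overline B$ homeomorphically onto $W:=\{\operatorname{Re}w\geq0\}\cup\{\infty\}$.

\begin{proof}[Proof of Theorem~\ref{thmA}]\
\medskip

\noindent\textbf{Step 1: The two groups.}
Cut $\D/G$ along a separating simple closed geodesic. Each half admits a hyperbolic structure with geodesic boundary of any prescribed length. We choose the lengths $\ell$ and $k\ell$, and realize the halves as the convex cores of Fuchsian groups $\Gamma_1,\Gamma_2$ acting on the upper half-plane $\HH$. Normalize so that the boundary elements are $a(z)=e^\ell z$ and $a_2(w)=e^{k\ell}w$, and the limit sets satisfy $\Lambda_1\subset[0,\infty]$ and $\Lambda_2\subset[-\infty,0]$.

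The translates of the disk $W$ under $\Gamma_2$ correspond to the lifts of the funnel. Therefore
\begin{equation}\label{pp2_eq}
g(W)\cap W=\emptyset\qquad\text{for }g\in\Gamma_2\setminus\langle a_2\rangle.
\end{equation}
The set $A\cap\HH$ is the closed hyperbolic $\delta$-neighborhood of the lifted funnel $\{\operatorname{Re}z\leq0\}$ of $\Gamma_1$, where $\delta$ depends only on $k$. Recall the Margulis lemma: the elements of a Fuchsian group that move a given point by less than a universal constant generate an elementary group. Applied to two conjugates of $a$, it shows that for small $\ell$, distinct $\Gamma_1$-translates of the axis of $a$ are more than $2\delta+1$ apart. Fix such an $\ell$. By symmetry in the real line,
\begin{equation}\label{pp1_eq}
g(A)\cap A=\emptyset\qquad\text{for }g\in\Gamma_1\setminus\langle a\rangle.
\end{equation}

Write $z\sim_1z'$ if $z'\in\Gamma_1z$, and $z\sim_2z'$ if $p(z')\in\Gamma_2\,p(z)$. These relations generate the orbit relation $\sim$ of the correspondence \eqref{exotic_eq}. Since $p\circ a=a_2\circ p$, both descend to the set $\hC/\langle a\rangle$. By \eqref{pp1_eq}, $\sim_1$ is injective on $A/\langle a\rangle$. By \eqref{pp2_eq} and the injectivity of $p$ on $\overline B$, the relation $\sim_2$ is injective on $\overline B/\langle a\rangle$. Thus Lemma~\ref{klein_lem} applies on $\hC/\langle a\rangle$, with the two relations in either order.
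\medskip

\noindent\textbf{Step 2: The uniformizing domain.}
The sector $V:=\{0<\arg z<\pi/k\}$ is mapped conformally onto $\HH$ by $p$. We use this to let $\Gamma_2$ act on $V$, so that $a_2$ acts as $a$. The ray $\gamma:=\{\arg z=\pi/2k\}$ divides $V$ into the open sectors $V_1=V\cap B$ and $V_2$. Put
$$
N_1:=\HH\setminus\Gamma_1(\Int A),\qquad N_2:=V\setminus\Gamma_2(V_1).
$$
Then $N_i\subset V_i\cup\gamma$ is simply connected, and is bounded by the $\Gamma_i$-translates of $\gamma$. The quotient $N_1/\Gamma_1$ is the first convex core with a boundary collar removed, and $N_2/\Gamma_2$ is the second convex core.

Glue these quotients along $\gamma/\langle a\rangle$, using $z$ as a chart near the seam. We obtain a compact orbifold $O=\D/G_0$ with the same signature as $\D/G$, where $G_0=\Gamma_1*_{\langle a\rangle}\Gamma_2$. The lifts of the seam cut $\D$ into tiles, arranged as in the Bass--Serre tree. We identify two adjacent tiles, conformally and equivariantly, with $N_1$ and $N_2$.

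Let $\{i,j\}=\{1,2\}$ and $g\in\Gamma_i\setminus\langle a\rangle$. By \eqref{pp2_eq} and \eqref{pp1_eq}, $g$ maps $V_j\cup\gamma$ into $V_i$. Moreover, the sets $g(V_j)$, taken over both $i$ and all non-trivial cosets $g\langle a\rangle$, are disjoint from each other and from $N_1\cup N_2$.

Define $\psi$ to be the identity on $N_1\cup N_2$. Any other point of $\D$ has the form $x=g_1\cdots g_nx_0$. Here the $g_s$ lie alternately in $\Gamma_1\setminus\langle a\rangle$ and $\Gamma_2\setminus\langle a\rangle$, and $x_0\in N_j\setminus\gamma$ with $g_n\notin\Gamma_j$. Define
$$
\psi(x):=g_1\circ\cdots\circ g_n(x_0)\in V.
$$
The composition makes sense by the preceding paragraph. It is well defined because the expression for $x$ is unique up to moving powers of $a$. The formulas for adjacent tiles agree on their common seam, so $\psi$ is holomorphic. By the disjointness above, $\psi(x)$ determines whether $n=0$, and if not, it determines the coset $g_1\langle a\rangle$. Induction on $n$ shows that $\psi$ is injective.

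The identities
\begin{equation}\label{equiv_eq}
\psi\circ g=g\circ\psi\quad(g\in\Gamma_1),\qquad p\circ\psi\circ g=g\circ p\circ\psi\quad(g\in\Gamma_2)
\end{equation}
hold on $N_1$ and $N_2$ respectively, and hence on all of $\D$. In particular, $\psi$ sends $G_0$-orbits into grand orbits. Let $\Omega:=\psi(\D)$, and denote complex conjugates by an asterisk.

We claim that two points of $N_1\cup N_2\cup N_1^*\cup N_2^*$ are equivalent only if they have the same image in $O\sqcup O^*$. The set $N_1\cup N_1^*$ misses $[\Int A]_1$, and $N_2\cup N_2^*$ misses $[B]_2$. So Lemma~\ref{klein_lem}(a) proves the claim when both points lie in the same one of these two sets. Now let $x\in N_1\cup N_1^*$ be equivalent to $y\in N_2\cup N_2^*$. By Lemma~\ref{klein_lem}(b), $y\in[\overline B]_2\setminus[B]_2$. Thus $y$ is a $\Gamma_2$-translate of a point of $\gamma\cup\gamma^*\subset N_1\cup N_1^*$, and we are back in the first case.

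Hence $F$ uniformizes the groups of $O$ and $O^*$ on $\Omega$ and $\Omega^*$, and $[\Omega]\cap[\Omega^*]=\emptyset$.
\medskip

\noindent\textbf{Step 3: The regular set.}
Let $\cO:=[\Omega]\cup[\Omega^*]$, and let $L$ be the closure of the grand orbit of a point $z_0\in\Omega\cap B$. Then $L$ is saturated, and contains $\Lambda_1\cup p^{-1}(\Lambda_2)$. We claim that $\cO\cup L=\hC$. Note that
$$
\hC\setminus\Gamma_1(\Int A)=N_1\cup N_1^*\cup\Lambda_1,\qquad
\hC\setminus\Gamma_2(\Int W)=p(N_2\cup N_2^*)\cup\Lambda_2.
$$
Suppose that $z\notin\cO\cup L$. By the second identity, we may replace $z$ by an equivalent point of $B$. By the first, $z\in g_1(\Int A)$ for some $g_1\in\Gamma_1\setminus\langle a\rangle$. By the second again, $p(g_1^{-1}z)\in g_2(\Int W)$ for some $g_2\in\Gamma_2$.

The disk $g_2(\Int W)$ avoids $0$ and $\infty$. Consider the branch of $p^{-1}$ on it that takes the value $g_1^{-1}z$. Its image lies in $A$. This follows from \eqref{pp2_eq} if $g_2\notin\langle a_2\rangle$; otherwise, the image is a non-trivial rotation of $B$ by a $k$-th root of unity. Thus $z=\theta_1(z_1)$, where $z_1\in B\setminus(\cO\cup L)$, and
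$$
\theta_1=g_1\circ p^{-1}\circ g_2\circ p:B\longrightarrow g_1(A)\subset B
$$
is holomorphic and preserves grand orbits. Repeating the argument, we get $z\in\theta_1\circ\cdots\circ\theta_n(B)$ for all $n$.

Up to a real scaling, the lens $g_1(A)$ is determined by the distance between the axis of $a$ and its $g_1$-translate, and it shrinks as this distance grows. By the choice of $\ell$, these lenses therefore have uniformly bounded diameter in the hyperbolic metric of $B$. By the Schwarz lemma, the maps $\theta_n$ are uniform contractions. So $\theta_1\circ\cdots\circ\theta_n(z_0)\to z$, and $z\in L$. This contradiction proves the claim.

Every point outside $\cO$ is thus an accumulation point of the grand orbit of $z_0$. Together with Lemma~\ref{unif_lem}, this shows that $\cO$ is dense, that it equals the regular set, and that its quotient is $O\sqcup O^*$.
\medskip

\noindent\textbf{Step 4: Growth of degrees.}
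Fix $g_1\in\Gamma_1\setminus\langle a\rangle$ and $g_2\in\Gamma_2\setminus\langle a_2\rangle$, and put $h:=g_1g_2\in G_0$. Consider the curve
$$
C:=\{(z,z'):\ g_2(p(z))=p(g_1^{-1}(z'))\}.
$$
By \eqref{pp2_eq}, the sets $g_2(\{0,\infty\})$ and $\{0,\infty\}$ are disjoint. So $C$ is connected, by Lemma~\ref{fiber_lem}. The critical values of its first projection lie in $p^{-1}(g_2^{-1}\{0,\infty\})\subset A$. Those of its second projection lie in $g_1(p^{-1}(g_2\{0,\infty\}))\subset g_1(A)\subset B$. Over $B$, the curve $C$ consists of the graphs of $k$ univalent maps $B\to B$ with pairwise disjoint images.

Let $C_n$ be the set of chains $(z_0,\dots,z_n)$ with all $(z_{s-1},z_s)\in C$. Suppose that $C_n$ is a connected Riemann surface on which $z_n$ has all its critical values in $B$. Then Lemma~\ref{fiber_lem} and \eqref{cv_eq} give the same for $C_{n+1}$. So this holds for every $n$.

The image of $C_n$ under $(z_0,z_n)$ is therefore an irreducible curve. It has exactly $k^n$ points over each $z_0\in B$, because distinct compositions of $n$ of the branches have disjoint images. By \eqref{equiv_eq}, $(\psi(x),\psi(hx))\in C$ for all $x\in\D$, so this curve contains the graph of $\psi h^n\psi^{-1}$. Hence $\deg_\psi(h^n)=k^n$.
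\medskip

\noindent\textbf{Step 5: Deformation.}
Choose a quasiconformal orbifold homeomorphism $f:O\sqcup O^*\to\D/G\sqcup\D/G'$. Pull back its Beltrami coefficient by the holomorphic map $\Pi:\cO\to O\sqcup O^*$ of Lemma~\ref{unif_lem}, and extend by zero. The resulting coefficient $\mu$ is $\Gamma_1$-invariant. Since $\Pi$ is constant on $\sim_2$-classes, $\mu=p^*\nu$ for a $\Gamma_2$-invariant coefficient $\nu$.

Let $\varphi_1,\varphi_2$ be the quasiconformal maps with coefficients $\mu,\nu$ that fix $0,1,\infty$ \cite{AB60}. The groups $\varphi_i\Gamma_i\varphi_i^{-1}$ are Kleinian. The map $\varphi_2\circ p\circ\varphi_1^{-1}$ is rational of degree $k$, fixes $0,1,\infty$, and is totally ramified at $0$ and $\infty$. So it equals $p$.

Thus $\varphi_1$ conjugates $F$ to the correspondence \eqref{exotic_eq} of the new groups. If $\widetilde f$ is a lift of $f|_O$ to $\D$, then $\varphi_1\circ\psi\circ\widetilde f^{-1}$ is conformal and satisfies \eqref{unif_eq} for $G$. The same applies to $G'$. The conclusions of Steps 3 and 4 are preserved by this conjugacy, as it carries each $C_n$ homeomorphically to the corresponding new curve.
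\end{proof}

\section{Polynomials as boundary involutions}\label{poly_sec}

We next place all the polynomials in a single triple on the sphere.

\begin{prop}\label{poly_prop}
Let $P_1,\dots,P_r$, $r\geq1$, be as in Theorem~\ref{thmB}. There is a triple $(\hC,\eta_0,\cR_0)$ with polynomial-like branches $f_j$ hybrid equivalent to $P_j$, whose filled Julia sets $K_j$ have the following properties. The shadow $S_0$ has the same grand orbits as $f_j$ on $K_j$, no grand orbit meets two of the $K_j$, and $(S_0,\bigcup K_j,\Delta)$ is a block for some $\Delta$.
\end{prop}
\begin{proof}\
\medskip

\noindent\textbf{Step 1: A quasiregular model.}
Let $d_j=\deg P_j$, and let $u_j$ be the Green function of $P_j$. After affine conjugations, the sets $\{u_j\leq4d_j\}$ are pairwise disjoint subsets of $\{0<|z|<1/2\}$. Put $\eta(z)=1/z$ and $Q_j:=\{7/2\leq u_j\leq4d_j\}$. By Runge's theorem, there is a rational map $\rho_0$ that is as close as we wish to
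\begin{itemize}[leftmargin=8mm]
\item the identity, near $\{|z|\leq3/2\}$,
\item $P_j\circ\eta$, near $\eta(\{u_j\leq3\})$, and
\item the constant $2$, near $\eta(Q_j)$.
\end{itemize}
Both $\rho_0\circ P_j$ and $\rho_0\circ\eta$ are then $C^1$-close to $P_j$ on $\{u_j\leq3\}$.

Modify $\rho_0$ on the sets $\eta(\{u_j\leq3\})$ to obtain a map $\rho$ with $\rho\circ\eta=\rho_0\circ P_j$ on $\{u_j\leq2\}$, interpolating by a fixed smooth cutoff on the annulus $M_j:=\{2\leq u_j\leq3\}$. Since $P_j$ has no critical point in $M_j$, the map $\rho$ is quasiregular. It is univalent near $\overline\D$. Let
$$
\cD:=\rho(\D),\qquad s:=\rho\circ\eta\circ(\rho|_{\overline\D})^{-1}:\overline\cD\to\hC.
$$
Then $\rho$ conjugates $P_j$ on $\{u_j\leq2\}$ to $s$. The map $s$ is holomorphic outside the annuli $\rho(M_j)$. It sends $\rho(M_j)$ into $\rho(Q_j)$, and $\rho(Q_j)$ outside $\overline\cD$. So each forward orbit meets these annuli at most once, and escapes if it does.
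\medskip

\noindent\textbf{Step 2: Straightening.}
Pull back the standard complex structure on $\hC\setminus\overline\cD$ by the iterates of $s$, and use the standard structure at the points that never escape. This gives an $s$-invariant Beltrami coefficient $\mu$ with $\|\mu\|_\infty<1$. Since $\rho\circ\eta=s\circ\rho$ on $\D$, the coefficient $\rho^*\mu$ is $\eta$-invariant.

Straightening $\mu$ on the target and $\rho^*\mu$ on the source turns $\rho$ into a rational map $\cR_0$ of degree at least $d_j+1\geq3$. It turns $\eta$ into a M\"obius involution $\eta_0$. As $\mu$ vanishes on the non-escaping set, we obtain polynomial-like branches hybrid equivalent to the $P_j$.
\medskip

\noindent\textbf{Step 3: Grand orbits.}
In the model, the shadow is the union of the graph of $s$ and its inverse. So $x$ and $y$ are equivalent exactly when $s^m(x)=s^n(y)$ for some $m,n\geq0$. The assertions about grand orbits follow, with $\Delta$ the image of $\hC\setminus\overline\cD$.
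\end{proof}

\section{Correspondences on connected surfaces}\label{connected_sec}

\subsection{Absorbing a rational map}The next proposition adds the fibers of a rational map to the orbit relation, while keeping $\Sigma$ connected.

\begin{prop}\label{absorb_prop}
Let $(\Sigma,\eta,\cR)$ be a triple with $\Sigma$ connected, whose shadow $S$ has an infinite grand orbit. Let $q$ be a rational map that is injective on a non-empty open set $\Delta$. Then there exist a disk $D\Subset\Delta$, a cubic rational map $c$, and a triple $(\Sigma',\eta',\cR')$ with $\Sigma'$ connected, such that the following hold for $\cA:=q^{-1}(q(D))$.
\begin{enumerate}[leftmargin=8mm]
\item $c$ is injective on $\hC\setminus q(D)$.
\item The orbit relation of the shadow $S'$ is generated by $S$ and the fibers of $c\circ q$.
\item $\CV(\cR')\subset\cA$.
\item Let $f$ be a polynomial-like branch of $(\Sigma,\eta,\cR)$ with filled Julia set $K$. Suppose that $K\cap\overline\cA=\emptyset$, and that $q$ is injective near $K$. Then there is a univalent map $\beta$ from a neighborhood of $K$ into $D$, with $c\circ q\circ\beta=c\circ q$, such that $\beta f\beta^{-1}$ is a polynomial-like branch of $(\Sigma',\eta',\cR')$.
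\end{enumerate}
\end{prop}
\begin{proof}\
\medskip

\noindent\textbf{Step 1: The disk and the cubic map.}
The curve $S$ is irreducible and has an infinite grand orbit. So it meets $\{q(x)=q(x')\}$ in a finite set. Therefore, for a generic point of $q(\Delta)$ and a small round disk $D'\Subset q(\Delta)$ around it, the set $\cA:=q^{-1}(D')$ satisfies
\begin{equation}\label{generic_eq}
\overline{D'}\cap\CV(q)=\emptyset,\qquad \cA\cap\CV(\cR)=\emptyset,\qquad S\cap(\cA\times\cA)=\emptyset.
\end{equation}
Let $D:=\Delta\cap\cA$.

Take a small closed round disk on which $u^3-3u$ is injective, and whose image contains no critical value. Let $c$ be the composition of a M\"obius map, sending $\hC\setminus D'$ onto this disk, with $u^3-3u$. Then (1) holds.

The closure of $\{(u,v):c(u)=c(v),\,u\neq v\}$ is irreducible, being isomorphic to the closure of the conic $u^2+uv+v^2=3$. Let $L$ be its normalization, with projections $\lambda_1,\lambda_2$. Over $\hC\setminus D'$, each projection has two holomorphic sections. Following such a section by the other projection gives a univalent map into $D'$. In particular, $\CV(\lambda_i)\subset D'$.
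\medskip

\noindent\textbf{Step 2: The curve $E$.}
Define
$$
E:=\{(y,t,x)\in\hC\times L\times\hC:\ q(y)=\lambda_1(t),\ \lambda_2(t)=q(x)\},
$$
and let $e_1=y$ and $e_2=x$ be its projections. Since $\CV(q)$ misses $D'$, Lemma~\ref{fiber_lem} shows that the surface of pairs $(y,t)$ is connected. By \eqref{cv_eq}, the critical values of $\lambda_2$ on this surface lie in
$$
\CV(\lambda_2)\cup\lambda_2(\lambda_1^{-1}(\CV(q)))\subset D'.
$$
A second application of the lemma shows that $E$ is a connected Riemann surface, and that $\CV(e_2)\subset\cA$. By symmetry, $\CV(e_1)\subset\cA$. By Step 1, if one of $e_1(e),e_2(e)$ lies outside $\cA$, then the other lies in $\cA$.
\medskip

\noindent\textbf{Step 3: The new triple.}
Put
$$
\Sigma':=\{(e,z,e')\in E\times\Sigma\times E:\ e_2(e)=\cR(z),\ e_2(e')=\cR(\eta(z))\},
$$
$$
\eta'(e,z,e'):=(e',\eta(z),e),\qquad \cR'(e,z,e'):=e_1(e).
$$
By \eqref{generic_eq} and Lemma~\ref{fiber_lem}, the surface of pairs $(e,z)$ is connected. On it, the critical values of $\cR\circ\eta$ lie in $\CV(\cR)\cup S(\cA)$. By \eqref{generic_eq}, this set misses $\cA$. So $\Sigma'$ is a connected Riemann surface, by the same lemma.

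Suppose that $\cR'(e,z,e')\notin\cA$. Then $\cR(z)\in\cA$, and hence $e_2(e')\notin\cA$. So $e_1$, $\cR$ and $e_2$ are locally injective at $e$, $z$ and $e'$, respectively. Hence $\cR'$ is locally injective at $(e,z,e')$. This proves (3).
\medskip

\noindent\textbf{Step 4: Grand orbits.}
Since $c\circ q\circ e_1=c\circ q\circ e_2$, the curve $S'$ is contained in the relation generated by $S$ and the fibers of $c\circ q$.

Conversely, let $y,y'$ lie in a generic fiber of $c\circ q$. As $c$ has degree three, this fiber contains a point $x$ with $q(x)\neq q(y),q(y')$. Both $(y,x)$ and $(y',x)$ are then images of points of $E$. Choose $z$ with $\cR(z)=x$, and $e'$ with $e_2(e')=\cR(\eta(z))$. Then $e_1(e')$ is a common image of $y$ and $y'$ under $S'$. By compactness, any two points in any fiber of $c\circ q$ have a common image. So these fibers lie in grand orbits of $S'$.

Finally, let $(\cR(z),\cR(\eta(z)))\in S$, and lift $z$ to $(e,z,e')\in\Sigma'$. The points $\cR(z)$, $e_1(e)$, $e_1(e')$, $\cR(\eta(z))$ are consecutively equivalent under $S'$. This proves (2).
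\medskip

\noindent\textbf{Step 5: Polynomial-like branches.}
Restrict $f=\cR\circ\eta\circ\sigma:U'\to U$ so that $U\cap\cA=\emptyset$ and $q$ is injective on $U$. Let $\tau$ be a section of $\lambda_2$ over $\hC\setminus D'$. On $U$, put
$$
\beta:=(q|_D)^{-1}\circ\lambda_1\circ\tau\circ q,\qquad \varepsilon(x):=(\beta(x),\tau(q(x)),x)\in E.
$$
Then $\beta$ is univalent, and $c\circ q\circ\beta=c\circ q$. The map
$$
\beta(x)\mapsto(\varepsilon(x),\sigma(x),\varepsilon(f(x)))
$$
is a section of $\cR'$ over $\beta(U')$. Its composition with $\cR'\circ\eta'$ is $\beta f\beta^{-1}$, which proves (4).
\end{proof}

\subsection{Unification of cocompact groups and polynomials}
\begin{proof}[Proof of Theorem~\ref{thmB}]
Adding the polynomial $z^2$ if necessary, we assume that $r\geq1$.
\medskip

\noindent\textbf{Step 1: A block on the sphere.}
If $G_i$ splits, take the correspondence of Theorem~\ref{thmA} with $G=G'=G_i$ and $k=2$. It is a block, with $Z=\Omega$ and $\Delta$ a small generic disk in $\Omega'$. Otherwise, take the union of the graphs of a finite set of generators of $G_i$, with $Z=\D$ and $\Delta$ a small generic disk outside $\overline\D$.

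Combine these blocks by Corollary~\ref{block_cor}, and call the resulting correspondence $F$. Then combine $F$, as the first block, with the block of Proposition~\ref{poly_prop}. We obtain a block $(F\cup S_0,Z,\Delta_0)$ with $Z=\bigcup\Omega_i\cup\bigcup K_j$. Its orbit relation $\sim_0$ satisfies \eqref{unif_eq} for $G_i$ on $\Omega_i$, and is that of $f_j$ on $K_j$. No grand orbit meets two of these sets. Moreover, the $K_j$ lie in an open set on which the orbit relation of $F$ is injective.

By Lemmas~\ref{shadow_lem} and~\ref{unif_lem}, it now suffices to find a triple with three properties:
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item the orbit relation of its shadow agrees with $\sim_0$ on $Z$;
\item $\cR$ has a holomorphic section over each $\Omega_i$;
\item each $f_j$ is conjugate to a polynomial-like branch of the triple, by a conformal map that preserves the grand orbits of the shadow.
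\end{enumerate}
Indeed, we can then take $\cT_i$ to be the image of the section in (ii), and $\cK_j$ to be the filled Julia set of the forward branch of $\fC$ given by (iii). The set $\cT_i$ is a component of $\cR^{-1}(\Omega_i)$, and the regular set of $\fC$ is the preimage of that of the shadow. So $\cT_i$ is a component of the regular set. Item (3) of the theorem follows from Theorem~\ref{thmA}(3).
\medskip

\noindent\textbf{Step 2: Arbitrary genus.}
Start with $(\hC,\eta_0,\cR_0)$. For each irreducible component of $F$, and also for the diagonal, add two copies of its normalization. Let $\eta$ exchange the two copies. Let $\cR$ be the first projection on one copy, and the second projection on the other. The shadow generates $\sim_0$, and the diagonal provides sections. So (i)--(iii) hold.
\medskip

\noindent\textbf{Step 3: Genus zero.}
In this case, each $G_i$ is generated by finitely many elliptic elements. So are the groups $\Gamma_1,\Gamma_2$ of Section~\ref{power_sec}, whose convex cores are disks with cone points. The orbits of a finite cyclic M\"obius group $\langle g\rangle$ are the fibers of a rational map $q_g$. For $g\in\Gamma_2$, we use $q_g\circ p$ instead. Thus the orbit relation of $F$ is generated by the fibers of finitely many rational maps $q_1,\dots,q_m$.

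For $t=0,\dots,m$, we construct a triple on a connected surface with shadow $S_t$, and a non-empty open set $\Delta_t$. Let $\sim_t$ be the relation generated by $S_t$ and the fibers of $q_{t+1},\dots,q_m$. We require the following.
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item $\sim_t$ contains $\sim_0$, and agrees with it on $Z$.
\item $\sim_t$ is injective on $\Delta_t$, and $\Delta_t\cap[Z]_t=\emptyset$.
\item Each $f_j$ is conjugate to a polynomial-like branch of the triple, by a conformal map that preserves $\sim_t$-classes. All the maps $q_1,\dots,q_m$ are injective near the filled Julia set of this branch.
\end{enumerate}
The triple $(\hC,\eta_0,\cR_0)$ satisfies these conditions for $t=0$.

Given stage $t<m$, apply Proposition~\ref{absorb_prop} with $q=q_{t+1}$ and $\Delta=\Delta_t$. Its hypotheses hold by (b) and (c). The relation $\sim_{t+1}$ is then generated by $\sim_t$ and the fibers of $c\circ q$.

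The relation $\sim_t$ descends through $q$ to a relation that is injective on $q(D)$. The map $c$ is injective on the complement of $q(D)$. By Lemma~\ref{klein_lem}(a), the relations $\sim_{t+1}$ and $\sim_t$ agree outside $[D]_t$. This gives (a) and (b), with $\Delta_{t+1}:=\Delta_t\setminus\overline D$.

Next, $\overline\cA\subset[\Delta_t]_t$ is disjoint from $[Z]_t$, which contains the filled Julia sets of stage $t$. So Proposition~\ref{absorb_prop}(4) applies. The new filled Julia sets lie in $D\subset\Delta_t$, where all the maps $q_1,\dots,q_m$ are injective. This gives (c).

At stage $m$, the relation $\sim_m$ is the orbit relation of $S_m$. So (i) and (iii) hold. By Proposition~\ref{absorb_prop}(3), the final map $\cR$ has its critical values in the last set $\cA$, which is disjoint from $Z$. As $\Omega_i$ is simply connected, (ii) holds too.
\end{proof}

\section{Moduli of the correspondences in Hurwitz spaces}\label{hurwitz_sec}

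\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix a triple as in Theorem~\ref{thmB}, with uniformizing maps $\psi_i:\D\to\cT_i$. For each $i$, choose a point $x_i\in\D$ with trivial stabilizer, and distinct non-trivial generators $g_{i,1},\dots,g_{i,n_i}$ of $G_i$. Mark the points $\psi_i(x_i)$ and $\psi_i(g_{i,s}x_i)$ on $\Sigma$.
\medskip

\noindent\textbf{Step 1: The map.}
Represent a point $t\in\prod\Teich(G_i)$ by the Beltrami coefficients of the extremal Teichm\"uller maps. Pull them back to the disjoint sets $[\cR(\cT_i)]\subset\hC$ by the maps $\Pi$ of Lemma~\ref{unif_lem}, and extend by zero. We get a coefficient $\mu_t$ on $\hC$. Since $\Pi\circ\cR\circ\eta=\Pi\circ\cR$, the coefficient $\cR^*\mu_t$ is $\eta$-invariant.

Let $\varphi_t$ be the normalized quasiconformal map with coefficient $\mu_t$. Let $\Sigma_t$ be the surface $\Sigma$ with the complex structure $\cR^*\mu_t$. Then $(\Sigma_t,\eta,\varphi_t\circ\cR)$ is a marked triple of the same topological type, and it defines the same subset $\fC$.

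As in Step 5 of Section~\ref{power_sec}, this triple uniformizes the deformed groups on the domains $\cT_i$, and the degrees are unchanged. The hybrid classes are unchanged because $\mu_t=0$ on $\cR(\cK_j)$. If $t_n\to t$, then $\mu_{t_n}\to\mu_t$ almost everywhere with bounded dilatation. Hence $\varphi_{t_n}\to\varphi_t$ uniformly, and the map to the Hurwitz space is continuous.
\medskip

\noindent\textbf{Step 2: The inverse map.}
We recover $t$ from the marked triple. The domain $\cT_i$ is the component of the regular set containing the base marked point $\psi_i(x_i)$. The deformed group consists of the conformal automorphisms of $\cT_i$ that preserve every grand orbit. Indeed, such an automorphism agrees with some element of the countable group on an uncountable set, and hence everywhere.

The $s$-th generator is the unique element of this group that carries the base marked point to $\psi_i(g_{i,s}x_i)$. So the marked triple determines each marked Fuchsian group up to conjugacy, and therefore determines $t$.
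\end{proof}

\end{document}
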